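# A short proof of the Käenmäki–Morris theorem, and the sharp number of equilibrium states in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Morris proved that the singular value function of a tuple of invertible $3\times3$ matrices has at most six ergodic equilibrium states, all fully supported. We prove their theorem by linear algebra and basic ergodic theory, with no algebraic geometry and no division into cases. A short supplement gives the sharp bound in every dimension, as conjectured by Bochi and Morris.

## 1. Introduction

Let $\mathsf A=(A_1,\dots,A_N)\in GL_d(\mathbb R)^N$ with $N\ge2$. For a word $w=i_1\cdots i_n$ put $A_w=A_{i_1}\cdots A_{i_n}$. Fix $0<s<d$ and write
$$k=\lfloor s\rfloor,\qquad b=s-k,\qquad a=1-b.$$
If $\alpha_1(g)\ge\dots\ge\alpha_d(g)$ are the singular values of $g$, the singular value function is
$$\varphi^s(g)=\alpha_1(g)\cdots\alpha_k(g)\,\alpha_{k+1}(g)^b=\|g^{\wedge k}\|^a\,\|g^{\wedge(k+1)}\|^b .$$

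A *potential* is a function $\Phi$ on words with $\Phi(xy)\le\Phi(x)\Phi(y)$ and $\Phi(w)\ge \varepsilon^{|w|}$ for some $\varepsilon>0$. For a shift-invariant probability measure $\mu$ on $\{1,\dots,N\}^{\mathbb N}$, with entropy $h(\mu)$, put
$$P(\Phi)=\lim_n\frac1n\log\sum_{|w|=n}\Phi(w),\qquad \Lambda(\Phi,\mu)=\lim_n\frac1n\sum_{|w|=n}\mu[w]\log\Phi(w).$$
By subadditivity these limits, like the one defining $h(\mu)$, are infima. Jensen's inequality gives $h(\mu)+\Lambda(\Phi,\mu)\le P(\Phi)$, and $\mu$ is an *equilibrium state* if equality holds. The *$\varphi^s$-equilibrium states of $\mathsf A$* are those of the potential $w\mapsto\varphi^s(A_w)$.

**Theorem 1** (Käenmäki–Morris [KM, Theorem A]). *Let $d=3$ and $0<s<3$. The maximum possible number of ergodic $\varphi^s$-equilibrium states of $\mathsf A$ is $6$ if $1<s<2$, and $3$ otherwise. Every $\varphi^s$-equilibrium state is fully supported.*

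Theorem 1 is the case $d=3$ of the following statement, which we also prove.

**Theorem 2.** *For every $d$ and $0<s<d$, the number of ergodic $\varphi^s$-equilibrium states of $\mathsf A$ is at most*
$$M(d,s)=\begin{cases}(d-k)\binom dk,& s\notin\mathbb Z,\\[2pt] \binom dk,& s\in\mathbb Z.\end{cases}$$
*This bound is attained for every $N\ge d$. Every $\varphi^s$-equilibrium state is fully supported.*

### Previous results

Feng and Käenmäki [FK] proved the upper bound and full support when $s\le1$, $s\ge d-1$ or $s\in\mathbb Z$.

The original proof of Theorem 1 [KM, §§4–7] builds on [FK] and uses a different method for each of three classes of tuples.

- Strongly irreducible tuples are treated with Zariski closures and analytic functions on Lie groups.
- The other irreducible tuples require the Berger–Wang theorem, a classification special to $\mathbb R^3$, and an auxiliary six-dimensional representation.
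- Reducible tuples require the Feng–Shmerkin theorem on continuity of the pressure, followed by further subcases.

Bochi and Morris [BM] used algebraic geometry to prove full support in all dimensions, with the bound $\binom dk\binom d{k+1}$ for $s\notin\mathbb Z$. For $d=3$ and $1<s<2$ this is $9$. They conjectured that the sharp bound is $M(d,s)$ [BM, Conjecture 7.1]; see also [MS, §1].

Morris [Mo] proved the sharp bound for $d\le4$ by a case analysis resting on both [BM] and [KM]. To my knowledge the conjecture has remained open for $d\ge5$.

### What is new

We show that, after a simple reduction, $\varphi^s$ is comparable to the maximum of at most $M(d,s)$ potentials, each with at most one ergodic equilibrium state. The potentials are built from minimal subspaces with finite orbit. They, and the strategy of comparing $\varphi^s$ with their maximum, come from [BM]. Three things are new.

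1. **A dimension count replaces the case analysis** (§5). We pair a subspace $U\subset\wedge^k\mathbb R^d$ only with pieces of $U\wedge\mathbb R^d$. This produces the factor $d-k$ directly.
2. **A short argument with bilinear maps replaces the algebraic geometry** (Lemma 5).
3. **An average over the circle removes off-diagonal blocks** (§2), so continuity of the pressure is not needed.

Theorem 1 is proved in §§2–6. Section 7 adds what is needed for Theorem 2, including a classical theorem of Chevalley that is not used for Theorem 1.

Like the earlier proofs, ours uses a standard fact due to Feng [Fe, Theorem 5.5]. Call a potential $\Phi$ *quasi-multiplicative* if there are $c>0$ and a finite set $F$ of words such that
$$\max_{z\in F}\Phi(xzy)\ge c\,\Phi(x)\Phi(y)\qquad\text{for all words }x,y.$$

**Proposition 3.** *A quasi-multiplicative potential has at most one ergodic equilibrium state, and any such state is fully supported.*

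We include a direct proof in the appendix. The proof of Theorem 1 therefore relies only on textbook results, the deepest being Kingman's subadditive ergodic theorem.

**Notation.** Let $S=\{A_w\}$, including the identity, and let $G$ be the group it generates. They act on the Euclidean spaces $\wedge^m=\wedge^m\mathbb R^d$, and we write $gu$ for $g^{\wedge m}u$. The norm of the restriction of $g$ to a subspace $W\subset\wedge^m$ is $\|g|_W\|$. The signs $\lesssim$ and $\gtrsim$ hide positive constants independent of $g\in S$.

## 2. Removing off-diagonal blocks

A change of basis alters $\varphi^s(A_w)$ by a bounded factor, so it preserves the equilibrium states. We may thus assume that $\mathsf A$ is block upper triangular, with $r$ irreducible diagonal blocks.

As in [KM], we scale the off-diagonal blocks by a conjugation. For $g\in S$ put
$$g(t)=D_t^{-1}gD_t,\qquad D_t=\operatorname{diag}(tI,t^2I,\dots,t^rI).$$
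This is a polynomial in $t$, and $g(0)$ is the block diagonal part of $g$. Let $\Psi_t(w)=\varphi^s(A_w(t))$.

For complex $t$ with $|t|=1$ the matrix $D_t$ is unitary, so $\|g(t)^{\wedge m}\|=\|g^{\wedge m}\|$. The average of the polynomial $g(t)^{\wedge m}$ over this circle is $g(0)^{\wedge m}$. Hence $\Psi_0\le\Psi_1$.

For real $t\ne0$, conjugacy gives $\Lambda(\Psi_t,\mu)=\Lambda(\Psi_1,\mu)$. Since $\Lambda(\Psi_t,\mu)$ is an infimum of continuous functions of $t$, it follows that $\Lambda(\Psi_1,\mu)\le\Lambda(\Psi_0,\mu)$. So if $\mu$ is an equilibrium state of $\Psi_1$, then
$$P(\Psi_0)\le P(\Psi_1)=h(\mu)+\Lambda(\Psi_1,\mu)\le h(\mu)+\Lambda(\Psi_0,\mu),$$
and $\mu$ is an equilibrium state of $\Psi_0$.

For the upper bound and full support we may therefore assume that $\mathbb R^d$ is a direct sum of irreducible subspaces. Equivalently, it is *completely reducible*: every invariant subspace has an invariant complement.

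We use the assumption $d=3$ only through the following two facts.

**(a)** *Every $\wedge^m$ is completely reducible.* Only $m=2$ needs comment. The cross product identifies $\wedge^2\mathbb R^3$ with $\mathbb R^3$, on which $g$ then acts as $(\det g)(g^{-1})^{T}$. The invariant subspaces of this action are the orthogonal complements of those of the original action.

**(b)** *Every vector of $\wedge^k$ is decomposable*, that is, a scalar multiple of a wedge product of $k$ vectors.

## 3. Atoms

Call a subspace $W\subset\wedge^m$ *periodic* if its orbit $\{gW:g\in S\}$ is finite. An *atom* is a minimal nonzero periodic subspace.

Each $g\in S$ acts injectively on a finite orbit of subspaces, or of pairs of subspaces, and so permutes it. Such an orbit is therefore a $G$-orbit, and $S$ acts transitively on it. In particular $G$ maps atoms to atoms. Sums and intersections of two periodic subspaces are periodic.

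**Lemma 4.** *If $W'\subset W$ are periodic, then $W'$ has a periodic complement in $W$. Consequently every periodic subspace is a direct sum of atoms.*

*Proof.* The sum of all atoms in $\wedge^m$ is invariant, so by (a) it has an invariant complement. That complement contains no atom and is therefore zero. Thus the atoms span $\wedge^m$.

An atom either lies in a given periodic subspace or meets it in $0$. Adding atoms to $W'$ one at a time, we obtain $\wedge^m=W'\oplus W''$ with $W''$ periodic. Then $W\cap W''$ is the required complement. The last assertion follows by induction on dimension. ∎

## 4. A pair of atoms gives a quasi-multiplicative potential

Let $U\subset\wedge^k$ and $V\subset\wedge^{k+1}$ be atoms, and let $\Omega=\{(gU,gV):g\in S\}$, a finite set. Define
$$\Phi_{U,V}(g)=\max_{(U',V')\in\Omega}\|g|_{U'}\|^a\,\|g|_{V'}\|^b .$$
Clearly $\alpha_d(g)^s\le\Phi_{U,V}(g)\le\varphi^s(g)$. Since $\|gg'|_W\|\le\|g|_{g'W}\|\,\|g'|_W\|$, the function $w\mapsto\Phi_{U,V}(A_w)$ is a potential.

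**Lemma 5.** *Let $(U_1,V_1),(U_2,V_2)\in\Omega$. Let $f:U_1\to\wedge^k$ and $f':V_1\to\wedge^{k+1}$ be nonzero linear maps, and let $u\in U_2$ and $v\in V_2$ be nonzero. Then some $z\in S$ maps $(U_2,V_2)$ to $(U_1,V_1)$ and satisfies $f(zu)\neq0$ and $f'(zv)\ne0$.*

*Proof.* By transitivity we may assume that the two pairs coincide, and we rename this pair $(U,V)$. Let $T=\{z\in S:zU=U,\ zV=V\}$.

Transitivity also gives a finite set $R\subset S$ such that every $g\in S$ satisfies $\rho g\in T$ for some $\rho\in R$. So a subspace with finite $T$-orbit is periodic. As $U$ and $V$ are atoms,
$$\text{no proper nonzero subspace of $U$ or of $V$ has finite $T$-orbit.}\tag{1}$$

For $z\in T$ consider the bilinear map $B_z(x,y)=f(zx)\otimes f'(zy)$ on $U\times V$. These maps span a finite-dimensional space $L$, with basis $B_{z_1},\dots,B_{z_n}$, say. For $x\in U$ put
$$K(x)=\{y\in V: B(x,y)=0\text{ for all }B\in L\}=\bigcap_{i:\ f(z_ix)\ne0}\ker(f'\circ z_i|_V).$$
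The last expression shows that at most $2^n$ subspaces occur as $K(x)$.

For $t\in T$, the substitution $B\mapsto B(t\,\cdot,t\,\cdot)$ is injective and sends $B_z$ to $B_{zt}$, so it maps $L$ onto $L$. Hence $tK(x)=K(tx)$, and $K(u)$ has finite $T$-orbit.

By (1), the vectors $zu$ with $z\in T$ span $U$. So $f(zu)\ne0$ for some $z\in T$, and then $K(u)\subset\ker(f'\circ z|_V)\ne V$. By (1) again, $K(u)=0$. Thus $v\notin K(u)$, which means that $B_z(u,v)\neq0$ for some $z\in T$. ∎

**Corollary 6.** *The potential $\Phi=\Phi_{U,V}$ is quasi-multiplicative.*

*Proof.* Normalise $f,f',u,v$ in Lemma 5 to have norm one. By compactness, $z$ can always be taken from a fixed finite set, with $|f(zu)|\ge c$ and $|f'(zv)|\ge c$ for a fixed $c>0$.

Given $g,g'\in S$, write
$$\Phi(g)=\|g|_{U_1}\|^a\|g|_{V_1}\|^b,\qquad \Phi(g')=|g'u_0|^a|g'v_0|^b,$$
where $(U_0,V_0),(U_1,V_1)\in\Omega$, and $u_0\in U_0$, $v_0\in V_0$ are unit vectors. Take $(U_2,V_2)=(g'U_0,g'V_0)$, and let $f,f',u,v$ be the normalisations of $g|_{U_1},\,g|_{V_1},\,g'u_0,\,g'v_0$. The resulting $z$ satisfies
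$$\Phi(gzg')\ge|gzg'u_0|^a\,|gzg'v_0|^b\ge c\,\Phi(g)\Phi(g').\qquad∎$$

## 5. The count

For a subspace $W\subset\wedge^k$, let $W\wedge\mathbb R^d$ be the span of the vectors $u\wedge e$ with $u\in W$ and $e\in\mathbb R^d$. If $W$ is periodic, so is $W\wedge\mathbb R^d$.

**Lemma 7.** *Let $W\subset\wedge^k$ be spanned by decomposable vectors, and let $u\in W$ be a decomposable unit vector. Then, for all $g\in S$,*
$$\dim(W\wedge\mathbb R^d)\le(d-k)\dim W,\qquad \|g|_{W\wedge\mathbb R^d}\|\ge\alpha_{k+1}(g)\,|gu| .$$

*Proof.* The space $W$ has a basis of decomposable vectors $x$, and $\dim(x\wedge\mathbb R^d)=d-k$ for each of them. This gives the first inequality.

There is a $(k+1)$-dimensional subspace of $\mathbb R^d$ on which $|ge|\ge\alpha_{k+1}(g)|e|$. It contains a unit vector $e$ such that $ge$ is orthogonal to the $k$-plane of $gu$. Then $|u\wedge e|\le1$ and $|g(u\wedge e)|=|gu|\,|ge|\ge\alpha_{k+1}(g)|gu|$. ∎

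**Proposition 8.** *There is a family $\mathcal F$ of at most $M(d,s)$ potentials of the form $\Phi_{U,V}$ such that $\varphi^s(g)\lesssim\max_{\Phi\in\mathcal F}\Phi(g)$.*

*Proof for $d=3$.* Use Lemma 4 to decompose into atoms:
$$\wedge^k=\bigoplus_iU_i,\qquad U_i\wedge\mathbb R^d=\bigoplus_jV_{ij}.$$
Let $\mathcal F=\{\Phi_{U_i,V_{ij}}\}$. By (b) and Lemma 7,
$$|\mathcal F|\le\sum_i(d-k)\dim U_i=(d-k)\binom dk .$$
If $s\in\mathbb Z$ then $b=0$, the potentials do not depend on $j$, and $|\mathcal F|\le\binom dk$.

The norm of a linear map on a fixed direct sum is comparable to the largest of its norms on the summands. So, given $g\in S$, there is an $i$ with $\|g|_{U_i}\|\gtrsim\|g^{\wedge k}\|$. By (b) and Lemma 7 there is then a $j$ with
$$\|g|_{V_{ij}}\|\gtrsim\|g|_{U_i\wedge\mathbb R^d}\|\ge\alpha_{k+1}(g)\,\|g|_{U_i}\|\gtrsim\|g^{\wedge(k+1)}\| .$$
Hence $\Phi_{U_i,V_{ij}}(g)\gtrsim\varphi^s(g)$. ∎

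## 6. Proof of Theorem 1

Note that $M(3,s)$ equals $6$ for $1<s<2$, and $3$ otherwise.

**Upper bound and full support.** Let $\mu$ be an ergodic $\varphi^s$-equilibrium state. By Kingman's theorem, for each potential $\Phi$ we have $\frac1n\log\Phi(i_1\cdots i_n)\to\Lambda(\Phi,\mu)$ almost surely. Proposition 8 therefore gives $\Phi\in\mathcal F$ with $\Lambda(\varphi^s,\mu)\le\Lambda(\Phi,\mu)$. Since $\Phi\le\varphi^s$,
$$P(\Phi)\le P(\varphi^s)=h(\mu)+\Lambda(\varphi^s,\mu)\le h(\mu)+\Lambda(\Phi,\mu).$$
So $\mu$ is an equilibrium state of $\Phi$. By Corollary 6 and Proposition 3, there are at most $|\mathcal F|\le M(d,s)$ such measures $\mu$, all fully supported.

The function $h+\Lambda(\varphi^s,\cdot)$ is affine and upper semicontinuous. The equilibrium states thus form a compact face of the set of invariant measures, and the extreme points of this face are ergodic. By the Krein–Milman theorem, every equilibrium state is a convex combination of the finitely many ergodic ones, and so is fully supported.

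**Sharpness.** We use the example of [KM]. Let $N\ge d$. For $i\le d$ let $A_i$ double the $i$th coordinate and fix the others. For $i>d$ let $A_i=I$.

Let $\Theta$ be the set of rearrangements of the vector $(1,\dots,1,b,0,\dots,0)\in\mathbb R^d$ with $k$ ones, so that $|\Theta|=M(d,s)$. For $\theta\in\Theta$ and $i>d$ set $\theta_i=0$. Then
$$\varphi^s(A_{i_1}\cdots A_{i_n})=\max_{\theta\in\Theta}2^{\theta_{i_1}+\dots+\theta_{i_n}}.$$
The number $Z=\sum_{i=1}^N2^{\theta_i}$ does not depend on $\theta$. Hence $Z^n\le\sum_{|w|=n}\varphi^s(A_w)\le|\Theta|Z^n$, and $P(\varphi^s)=\log Z$.

The Bernoulli measure $\mu_\theta$ with weights $p_i=2^{\theta_i}/Z$ satisfies
$$h(\mu_\theta)+\Lambda(\varphi^s,\mu_\theta)\ge\sum_ip_i\log\frac{2^{\theta_i}}{p_i}=\log Z .$$
The measures $\mu_\theta$ are therefore $M(d,s)$ distinct ergodic equilibrium states. ∎

## 7. All dimensions: proof of Theorem 2

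Only (a) and (b) depended on the dimension. Fact (a) holds for every $d$, because $\wedge^m$ is a quotient of a tensor power of $\mathbb R^d$ and we have the following classical result.

**Chevalley's theorem** ([Ch, Chap. IV]; see also [Se]). *Over a field of characteristic zero, the tensor product of two finite-dimensional completely reducible representations of any group is completely reducible.*

Fact (b) fails in general, but it was used only in Proposition 8. The next lemma replaces it.

**Lemma 9.** *Let $W=W'\oplus W''\subset\wedge^k$, where $W''$ is periodic and contains no nonzero decomposable vector. Then $|gu|\lesssim\|g|_{W'}\|$, uniformly over decomposable unit vectors $u\in W$.*

*Proof.* The decomposable unit vectors of $\wedge^k$ form a compact set. It is disjoint from each of the finitely many subspaces $gW''$, so it lies at positive distance from their union. Write $u=u'+u''$ with $u'\in W'$ and $u''\in W''$. Since $gu$ is decomposable,
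$$|gu|\lesssim\operatorname{dist}(gu,gW'')\le|gu'|\lesssim\|g|_{W'}\|.\qquad∎$$

*Proof of Proposition 8 for every $d$.* Call a subspace of $\wedge^k$ *primitive* if it is minimal among the periodic subspaces containing a nonzero decomposable vector. The span of the decomposable vectors in a periodic subspace is again periodic. So every primitive subspace is spanned by decomposable vectors.

Take a maximal family $W_1,\dots,W_p$ of primitive subspaces whose sum is direct. Choose an atom $U_i\subset W_i$ for each $i$, and decompose $W_i\wedge\mathbb R^d=\bigoplus_jV_{ij}$ into atoms. Let $\mathcal F=\{\Phi_{U_i,V_{ij}}\}$. Since $\sum_i\dim W_i\le\binom dk$, Lemma 7 gives $|\mathcal F|\le M(d,s)$ as before.

By Lemma 4, $\bigoplus_iW_i$ has a periodic complement in $\wedge^k$. It contains no nonzero decomposable vector, since otherwise it would contain a primitive subspace, contrary to maximality. Let $g\in S$. The norm $\|g^{\wedge k}\|$ is attained at a decomposable vector, so Lemma 9 gives
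$$\|g^{\wedge k}\|\lesssim\max_i\|g|_{W_i}\|.$$
Each $W_i$ has a fixed basis of decomposable unit vectors. Hence, for some $i$, some decomposable unit vector $u\in W_i$ satisfies $|gu|\gtrsim\|g^{\wedge k}\|$.

By Lemma 4 again, $U_i$ has a periodic complement in $W_i$. It contains no nonzero decomposable vector, because $W_i$ is primitive. Lemmas 9 and 7 now give, for some $j$,
$$\|g|_{U_i}\|\gtrsim|gu|\gtrsim\|g^{\wedge k}\|,\qquad \|g|_{V_{ij}}\|\gtrsim\alpha_{k+1}(g)|gu|\gtrsim\|g^{\wedge(k+1)}\| .$$
Thus $\Phi_{U_i,V_{ij}}(g)\gtrsim\varphi^s(g)$. ∎

The argument of §6 now applies word for word and proves Theorem 2. ∎

## Appendix: proof of Proposition 3

The first two estimates are standard and go back to Bowen's method [Bo].

Multiplying $\Phi(w)$ by $e^{-|w|P(\Phi)}$ and adjusting $c$, we may assume that $P(\Phi)=0$. For a set $X$ of words write $\Phi(X)=\sum_{w\in X}\Phi(w)$, and let $Z_n=\sum_{|w|=n}\Phi(w)$. Then
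$$cZ_mZ_n\le\sum_{z\in F}Z_{m+n+|z|}\le Z_{m+n}\sum_{z\in F}Z_{|z|}.$$
So $Z_n/C$ is supermultiplicative for some constant $C$. As $P(\Phi)=0$, this forces $Z_n\le C$ for all $n\ge1$.

Let $\mu$ be an equilibrium state. Choose a word $w$ of length $n$ with probability $\mu[w]$, and put $q=\Phi(w)/\mu[w]$. Then $\mathbb E\,q\le C$. Also $\mathbb E\log q\ge0$, because $h$ and $\Lambda$ are infima. Hence $\mathbb E\log^-q\le\mathbb E\log^+q\le C$, and Markov's inequality gives $q\ge e^{-4C}$ with probability at least $3/4$. So, for any set $X$ of words of equal length,
$$\mu(X)\ge\tfrac12\quad\Longrightarrow\quad\Phi(X)\ge\delta:=\tfrac14e^{-4C},\tag{2}$$
where $\mu(X)=\sum_{w\in X}\mu[w]$.

*Uniqueness.* Suppose that $\mu$ and $\nu$ are ergodic equilibrium states with $\mu[t]\ne\nu[t]$ for some word $t$. Fix $J$, and let $0<j<J$. For large $n$, the ergodic theorem gives

- a set $X_j$ of words of length $jn$, with $\mu(X_j)\ge\frac12$, in each of which $t$ occurs $jn\,\mu[t]+o(n)$ times;
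- a set $Y_j$ of words of length $(J-j)n$, with $\nu(Y_j)\ge\frac12$, in each of which $t$ occurs $(J-j)n\,\nu[t]+o(n)$ times.

Counting occurrences of $t$ shows that the sets of concatenations $X_jFY_j$ are pairwise disjoint for large $n$. By (2), $\Phi(X_jFY_j)\ge c\delta^2$. Together these sets contain words of at most $|F|$ different lengths. Therefore $(J-1)c\delta^2\le|F|C$, which is false for large $J$.

*Full support.* Suppose that $\mu$ is an equilibrium state with $\mu[t]=0$. Let $X_j$ now be the set of words of length $j$ not containing $t$, so that $\mu(X_j)=1$. For $0<j<n$ let $E_j=X_jF\,t\,FX_{n-j}$. By (2) and two uses of quasi-multiplicativity, $\Phi(E_j)\ge c^2\delta^2\Phi(t)$.

Put $\ell=|t|+\max_{z\in F}|z|$. In a word of $E_j$, the first occurrence of $t$ ends at a position in $(j,j+\ell]$. So no word lies in more than $\ell$ of the sets $E_j$. Together these sets contain words of at most $|F|^2$ different lengths. Therefore $(n-1)c^2\delta^2\Phi(t)\le\ell|F|^2C$, which is false for large $n$. ∎
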